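\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bE}{{\mathbb E}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}

\begin{document}
\title{The conditioned reconstructed process\\ with diversity-dependent rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under the constant rate birth-death process, the speciation times of a reconstructed tree with $n$ species and age $t$ are i.i.d. We determine how far this theorem extends when speciation and extinction rates depend on the number of living species. For any single $n\geq 3$ and any single $t$, we find all rates which give independent speciation times. We then extend the theorem to an infinite-dimensional family of models with extinction, in which the speciation times are i.i.d.\ given a random function built from a subordinator. We prove that no other model has conditionally i.i.d.\ speciation times for infinitely many $n$. For this family we obtain the distribution of the $k$-th speciation time. Independence is also characterized for rates which depend on both time and diversity.
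\end{abstract}

\section{Introduction}
A phylogeny of living species records when their lineages split, and a model of diversification can be tested against these dates. For the birth-death process with constant rates $\lambda\geq\mu$, the prediction is simple. Building on \citet{Yang1997} and \citet{AlPo2005}, \citet[Theorem 2.5]{Gernhard2008} proved that, given $n$ extant species and the age $t$, the $n-1$ speciation times are i.i.d. Their density on $(0,t)$ is proportional to
\begin{equation}\label{EqnP1}
p_1(s)=\frac{(\lambda-\mu)^2e^{-(\lambda-\mu)s}}{(\lambda-\mu e^{-(\lambda-\mu)s})^2},
\end{equation}
which is read as $(1+\lambda s)^{-2}$ if $\lambda=\mu$. Here and below, $s$ is time before the present.

We consider the diversity-dependent process. It starts with one species. While $N$ species are alive, each of them speciates at rate $\lambda_N$ and dies at rate $\mu_N$. Our only standing assumption is
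$$\lambda^*:=\sup_N\lambda_N<\infty,$$
so the extinction rates $\mu_N\geq0$ are arbitrary. The \emph{capacity} $C$ is the first $N$ with $\lambda_N=0$, and $C=\infty$ if there is none. The model is neutral, but lineages interact, and the rates at a past time depend on species which have left no trace in the phylogeny.

The i.i.d.\ property was extended to age-dependent extinction by \citet{Lambert2010}. \citet{LaSt2013} allow both rates to depend on time and the extinction rate to depend on a non-heritable trait; see \citet{Burden2026} for a recent use of the representation. \citet{Lambert2018} showed that a sample of fixed size from such a tree has conditionally i.i.d.\ speciation times. In all these models the lineages evolve independently. For diversity-dependent rates, \citet{LaSt2013} show by counterexamples that the representation fails in general. This leaves open for which rates it holds, and whether a conditional version survives. The likelihood can be computed numerically from the differential equations of \citet{Etienne2012}. Without extinction, independence is the classical order statistic property of counting processes \citep{Neuts1971,Puri1982}; our concern is the process with extinction.

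The answers depend on the two sequences
\begin{equation}\label{EqnInv}
q_N=N(\lambda_N+\mu_N),\qquad \gamma_N=\lambda_N\mu_{N+1}.
\end{equation}
It is known that these determine the bridges of a birth-death chain \citep{Conforti2017}. Hence a chain with constant $\gamma_N>0$ and affine $q_N$ inherits the theorem of Gernhard. After deriving the density of the tree (Section \ref{SecPoint}), we prove a converse from the weakest possible hypothesis: independence for one $n\geq3$ and one $t$ forces this form for all $N$, unless no extinction can have occurred (Section \ref{SecIID}). In Section \ref{SecMix} we allow $q_N$ to contain an arbitrary Bernstein function. The speciation times are then conditionally i.i.d., and we prove that the resulting family cannot be enlarged. Subordinators and moment problems have been used in a similar way for Marshall--Olkin distributions \citep{Mai2013}. Section \ref{SecTimes} gives the time of the $k$-th speciation event.

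We use the terminology of \citet{Gernhard2008}. The \emph{reconstructed tree} is the tree spanned by the extant species. Orient it by ordering the two daughters of each interior vertex at random, and let $s_i$ be the time at which the $i$-th and $(i+1)$-st leaves coalesce. The \emph{speciation times} $s_1,\ldots,s_{n-1}$ determine the oriented tree. We write $x_1\geq\cdots\geq x_{n-1}$ for their order statistic. They are \emph{conditionally i.i.d.} if their law is $\bE[\eta^{\otimes(n-1)}]$ for some random probability measure $\eta$, whose law may depend on $n$ and $t$ in any way. Finally, $N_\tau$ is the number of species $\tau$ time units after the origin.

\section{The point process}\label{SecPoint}
Suppose that $k$ of the species alive at some past time have extant descendants. We call the other $m$ species \emph{hidden}. The following matrices describe the hidden species backwards in time; they are a rescaled form of the equations of \citet{Etienne2012}.

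\begin{defi}
For $1\leq k\leq C$, let $L_k$ be the tridiagonal matrix, indexed by the integers $0\leq m\leq C-k$, with
$$L_k(m,m+1)=\gamma_{k+m},\quad L_k(m,m)=-q_{k+m},\quad L_k(m,m-1)=m(2k+m-1).$$
The weight of a path $M$ with finitely many steps $\pm1$ is the product of the entries of $L_k$ for its steps, times $\exp(-\int q_{k+M(r)}\,dr)$. Let $P_k(s)(m,m')$ be the total weight of the paths of duration $s$ from $m$ to $m'$, integrated over the times of the steps. For a tuple $S$ of $d<C$ points in $[0,t]$ with order statistic $x_1\geq\cdots\geq x_d$, set
$$u^S=P_{d+1}(x_d)P_d(x_{d-1}-x_d)\cdots P_1(t-x_1)e_0,\qquad F_t(S)=u^S_0.$$
Here $e_0$ is the unit column vector at $m=0$, and arrays are padded with zeros where needed. For the empty tuple we set $x_1=0$ and $u^\emptyset=u(t):=P_1(t)e_0$.
\end{defi}

Thus $F_t(S)$ is the total weight of the paths with $M(0)=M(t)=0$, where at time $r$ we use the index $K(r)=1+\#\{i:s_i\geq r\}$. Adding the point $0$ to $S$ does not change $F_t(S)$, and for $C=\infty$ it does not change $u^S$.

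\begin{lem}\label{LemDens}
The joint density of having $n\leq C$ extant species and speciation times $S=(s_1,\ldots,s_{n-1})$ is $\lambda_1\cdots\lambda_{n-1}F_t(S)$.
\end{lem}
\begin{proof}
Consider a path of the number of species from $1$ to $n$. Each death $N+1\to N$ can be paired with a birth $N\to N+1$, which leaves one birth for each $N<n$. So the path has density
$$(n-1)!\,\lambda_1\cdots\lambda_{n-1}\,\exp\Big(-\int_0^tq_{N_\tau}d\tau\Big)\prod_{\text{deaths }N+1\to N}N(N+1)\gamma_N .$$
Given the path, follow the extant lineages backwards. At a birth $N\to N+1$, a uniformly chosen ordered pair among the $N+1=k+m$ species merges. Two of the $k$ lineages merge with probability $k(k-1)/(N(N+1))$, and the complementary probability is $m(2k+m-1)/(N(N+1))$. Multiply these probabilities over all births. The denominators cancel the factors $N(N+1)$ displayed above and the product $\prod_{k=2}^nk(k-1)$. Summing over paths, the order statistic has density $(n-1)!\,\lambda_1\cdots\lambda_{n-1}F_t(S)$. As the merging pairs are uniform, the $(n-1)!$ ranked oriented trees, that is the orderings of $S$, are equally likely given the times.
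\end{proof}

For estimates we use a Markov chain on the integers $k\leq N\leq C$. It jumps to $N+1$ at rate $\lambda_N(N+1-k)(N+k)/(N+1)\leq N\lambda_N$, jumps to $N-1$ at rate $N\mu_N$ if $N>k$, and is killed at the rate which makes the total $q_N$. Let $Q_k$ be its transition function and $H_N=\lambda_1\cdots\lambda_{N-1}/N!$. Reversing each path gives
\begin{equation}\label{EqnPQ}
P_k(s)(m,m')=\frac{H_{k+m'}}{H_{k+m}}\,Q_k(s)(k+m',k+m),\qquad u_m(\tau)=\frac{\bP[N_\tau=m+1]}{H_{m+1}}.
\end{equation}
Therefore $P_k$ is a strongly continuous contraction semigroup on column vectors with the norm $\|u\|_k=\sum_mH_{k+m}|u_m|$. It also contracts row vectors in the norm $|v|_k=\sup_m|v_m|/H_{k+m}$. Since $H_{N+1}\leq\lambda^*H_N$, we have $\|u\|_{k+1}\leq\lambda^*\|u\|_k$ and $|v|_k\leq\lambda^*|v|_{k+1}$. It follows that $u^S$ is norm continuous in $(t,S)$, and that $F_t(S)$ is finite, continuous and positive. We will also use that, from a fixed state, the chain makes $j$ jumps within time $\tau$ with probability $O(\tau^j)$.

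The next lemma says that moving one speciation time is enough to detect the hidden species.

\begin{lem}\label{LemUnique}
Let $k<C$ and $T>0$, and let $v$ be a row vector indexed by $0\leq m\leq C-k-1$ with $|v|_{k+1}<\infty$. If $vP_{k+1}(T-\tau)P_k(\tau)e_0=0$ for all $\tau\in[0,T]$, then $v=0$.
\end{lem}
\begin{proof}
Put $w(r)=vP_{k+1}(r)$ and $y(\tau)=P_k(\tau)e_0$. Decomposing paths at their last step gives $w'=wL_{k+1}$ coordinatewise, so the coordinates of $w$ are smooth on $[0,\infty)$. Suppose $w(T)\neq0$, and let $m$ be the first index with $w_m(T)\neq0$. Write $(z)_j=z(z+1)\cdots(z+j-1)$. For $j\leq m$,
\begin{align*}
w_j(T-\tau)&=w_m(T)\binom mj\frac{(2k+2)_m}{(2k+2)_j}(-\tau)^{m-j}+O(\tau^{m-j+1}),\\
y_j(\tau)&=(2k)_j\,\tau^j+O(\tau^{j+1}).
\end{align*}
By (\ref{EqnPQ}), the indices $j>m$ contribute $O(\tau^{m+1})$ to $w(T-\tau)y(\tau)$. The Chu--Vandermonde identity gives
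$$\sum_{j=0}^m(-1)^j\binom mj\frac{(2k)_j}{(2k+2)_j}=\frac{(m+1)!}{(2k+2)_m}.$$
Hence $0=(m+1)!\,w_m(T)(-\tau)^m+O(\tau^{m+1})$, a contradiction. So $w(r)=0$ for all $r\geq T$.

It remains to show that each $w_m$ is analytic on $(0,\infty)$, for then $v=w(0+)=0$. By (\ref{EqnPQ}), $w_m(r)$ is the expectation at time $r$ of a bounded function of the chain $Q_{k+1}$ started at $k+1+m$. Each sequence of $j$ jumps contributes a constant times $r^j$ times an average of functions $e^{-rq}$. This is an entire function, and its modulus at $z$ with $\Re z>0$ is at most $(|z|/\Re z)^j$ times its modulus at $\Re z$. The number of jumps before a time $T'$ is at most $k+1+m$ plus twice the number of upward jumps. It has an exponential tail, by comparison with a Yule process of rate $\lambda^*$. So for some $\delta>0$ the series converges uniformly on $\{0<\Re z<T',\ |z|<(1+\delta)\Re z\}$. Since $T'$ is arbitrary, the lemma follows.
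\end{proof}

We need two ways of evaluating the sum over paths.

\begin{lem}\label{LemForest}
Let $A$ be right-continuous and of bounded variation with $A(0)=0$, and let $\gamma(r)\geq0$ be continuous. In the definition of $F_t(S)$, give an upward step at time $r$ the weight $\gamma(r)$, and replace the exponential factor by $\exp(-\int_0^t(K+M)\,dA)$. The total weight is then $p(t)\prod_ip(s_i)$, where
\begin{equation}\label{EqnRiccati}
p(s)=\exp\Big(-A(s)+2\int_0^sE(r)\,dr\Big),\qquad E(s)=\int_0^s\big(\gamma(r)+E(r)^2\big)e^{A(r)-A(s)}dr,
\end{equation}
and $E$ is the minimal solution with values in $[0,\infty]$.
\end{lem}
\begin{proof}
Regard $M$ as a number of particles. An upward step creates a particle. Since $m(2k+m-1)=2\binom m2+2km$, a downward step either merges a pair of particles, with weight $2$, or removes a particle, with weight $2K(r)$. A particle living from $r$ to $r'$ has weight $e^{A(r)-A(r')}$. As $M(0)=M(t)=0$, a history is an unordered set of binary trees, each ended by a removal, and its weight is the product over these trees.

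Let $E(s)$ be the total weight of the single trees whose last particle is alive at time $s$. This particle was created, or arose from an unordered pair of trees. That is the equation in (\ref{EqnRiccati}). Iteration from $0$ counts the trees by height, so $E$ is the minimal solution. Summing over unordered sets gives $\exp(2\int_0^tKE\,dr)$. Multiplying by $\exp(-\int_0^tK\,dA)$ gives the claim.
\end{proof}

\begin{lem}\label{LemBoundary}
Let $C\geq2$, $b\in\bR$ and $c\leq\gamma_1$. Define $\bar F$ like $F$, with $q_1+b$ and $\gamma_1-c$ in place of $q_1$ and $\gamma_1$. Put $\psi(\tau)=bu_0(\tau)+cu_1(\tau)$. Then $\bar F$ is finite, and
$$F_t(S)=\bar F_t(S)+\int_{x_1}^t\bar F_r(S)\,\psi(t-r)\,dr.$$
\end{lem}
\begin{proof}
The two altered weights are used only in the state $K=1$, $M=0$. If a path spends time $\ell$ there, expand $e^{-b\ell}$ as a series, and multiply out the factors $\gamma_1-c$. This writes $\bar F$ as a sum over paths with the original weights and with marked times. A mark has weight $-b$ and leaves $M=0$, or has weight $-c$ and leads to $M=1$. Cutting at the marks gives $\bar F=\sum_{j\geq0}F*(-\psi)^{*j}$, with convolution in the age variable on $[x_1,\infty)$. The expansion converges absolutely because $F_r(S)$, $u_0$ and $u_1$ are locally bounded. Hence $\bar F=F-\bar F*\psi$.
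\end{proof}

\section{Independent speciation times}\label{SecIID}
By Lemma \ref{LemDens} the speciation times are exchangeable, so they are i.i.d.\ as soon as they are independent.

\begin{thm}\label{ThmIID}
Fix $n$ with $3\leq n\leq C$ and fix $t>0$. The speciation times of a tree with $n$ species and age $t$ are independent if and only if, for some real $a$ and $\theta$, one of the following holds.
\begin{enumerate}
\item[(a)] $C=\infty$, and $\gamma_N=\gamma>0$ and $q_N=aN+\theta$ for all $N\geq1$.
\item[(b)] $\gamma_N=0$ and $q_N=aN+\theta$ for $1\leq N\leq n$.
\end{enumerate}
In case (a) we have $a\geq2\sqrt\gamma$, and the speciation times are i.i.d.\ for every $n$ and $t$. Their density is proportional to (\ref{EqnP1}), where $\lambda\geq\mu$ are the roots of $z^2-az+\gamma$. In case (b) their density is proportional to $e^{-as}$.
\end{thm}
\begin{proof}
In case (b) only the path $M=0$ has positive weight, so $F_t(S)=e^{-q_1t}\prod_ie^{-as_i}$. In case (a) we have
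\begin{equation}\label{EqnAMGM}
\lambda_N+\mu_N\to a\quad\text{and}\quad\lambda_N+\mu_{N+1}\geq2\sqrt\gamma,
\end{equation}
and averaging over $N$ gives $a\geq2\sqrt\gamma$. Lemma \ref{LemForest} with $A(s)=as$ gives $F_t(S)=e^{-\theta t}p(t)\prod_ip(s_i)$. Here $E'=(\lambda-E)(\mu-E)$ and $E(0)=0$, which is solved by $E(s)=\gamma\int_0^sp_1(r)\,dr$. Since $E''=(2E-a)E'$, we get $p=E'/\gamma=p_1$.

Now assume independence. As $F_t$ is continuous and unchanged by adding zeros, there is a positive continuous function $g$ with
\begin{equation}\label{EqnProd}
F_t(S)=F_t(\emptyset)\prod_ig(s_i)
\end{equation}
for all $S$ with at most $n-1$ points. Let $2\leq k\leq n-1$ and $s<t$. Consider the tuple consisting of $k-2$ copies of $t$ and a point $r\in[s,t]$, with and without the additional point $s$. By (\ref{EqnProd}),
$$\big(e_0^\top P_{k+1}(s)-g(s)\,e_0^\top P_k(s)\big)P_k(r-s)P_{k-1}(t-r)e_0=0 .$$
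Lemma \ref{LemUnique} yields
\begin{equation}\label{EqnRows}
P_{k+1}(s)(0,m)=g(s)P_k(s)(0,m)\qquad\text{for all }m.
\end{equation}
We compare both sides as $s\to0$, using
$$P_k(s)(0,m)=\gamma_k\cdots\gamma_{k+m-1}\frac{s^m}{m!}\Big(1-s\,\frac{q_k+\cdots+q_{k+m}}{m+1}\Big)+O(s^{m+2}).$$
For $m=0$ we get $g(s)=1-as+O(s^2)$ with $a=q_{k+1}-q_k$. For $m=1$ we get $\gamma_{k+1}=\gamma_k$. So $\gamma_N=\gamma$ and $q_N=aN+\theta$ for $2\leq N\leq n$.

Suppose $\gamma>0$ and take $k=2$. The leading terms in (\ref{EqnRows}) give $\gamma_{m+2}=\gamma$ for all $m$, by induction. In particular $C=\infty$. The next terms give $q_{m+3}-q_2=(m+1)a$. So in this case both formulas hold for all $N\geq2$.

It remains to treat $N=1$. Apply Lemma \ref{LemBoundary} with $b=a+\theta-q_1$ and $c=\gamma_1-\gamma$. Whether or not $\gamma>0$, Lemma \ref{LemForest} with $A(s)=as$ evaluates $\bar F$ for tuples of at most $n-1$ points. We obtain
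$$F_t(S)=h(x_1)\prod_ip(s_i),\qquad h(x)=e^{-\theta t}p(t)+\int_x^te^{-\theta r}p(r)\psi(t-r)\,dr,$$
and $h>0$. By (\ref{EqnProd}), $F_t(s,s)F_t(\emptyset)=F_t(s)^2$, so $h$ is constant. Thus $\psi=0$ on $[0,t]$. Since $u(0)=e_0$ and $u_1(t)>0$, we conclude $b=c=0$.
\end{proof}

\subsection{Special models}
Suppose that the extinction rate is a positive constant. By Theorem \ref{ThmIID}, any variation in $\lambda_1,\lambda_2,\ldots$ makes the speciation times dependent, for every $3\leq n\leq C$ and every age. If instead the speciation rate is a positive constant, independence holds exactly when $\mu_N$ is constant or $\mu_1=\cdots=\mu_{n+1}=0$. When both rates vary, their effects can cancel. For example, $\lambda_N=\lambda(N+1)/N$ and $\mu_N=\mu(N-1)/N$ satisfy (a) for $\lambda,\mu>0$.

\subsection{Time-dependent rates}
In this subsection only, $\lambda_N(s)>0$ and $\mu_N(s)\geq0$ are smooth functions on an open time interval, with $\sup_{N,s}\lambda_N(s)<\infty$. Time still increases into the past. The process may be started and observed at any two times in the interval. We replace (\ref{EqnInv}) by
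$$q_N(s)=N\big(\lambda_N(s)+\mu_N(s)\big)-\sum_{i<N}\frac{\lambda_i'(s)}{\lambda_i(s)},\qquad\gamma_N(s)=\lambda_N(s)\mu_{N+1}(s).$$

\begin{thm}\label{ThmTime}
The speciation times are independent for all $n$ and all times of origin and observation if and only if, at each time $s$, $\gamma_N(s)$ is constant in $N$ and $q_N(s)$ is affine in $N$.
\end{thm}
\begin{proof}
The change of $\log H_N(s)$ along a path is the sum of its jumps plus the integral of $\sum_{i<N}\lambda_i'/\lambda_i$. The new term in $q_N$ accounts for this integral. Hence Lemma \ref{LemDens} holds, with $\lambda_1\cdots\lambda_{n-1}$ taken at the time of observation. The first formula of (\ref{EqnPQ}) holds with each $H$ taken at the corresponding end of the path. In particular $F$ is again continuous. Sufficiency now follows from Lemma \ref{LemForest}, with $A'=q_2-q_1$.

For necessity, start the process at $r+\varepsilon$ and observe it at $r$. Fix $z\in(0,1)$, and let $S_k$ consist of $k-1$ copies of $r+z\varepsilon$. As in (\ref{EqnProd}), $\log F(S_k)$ is affine in $k\geq1$. Paths with at least four steps have total weight $O(\varepsilon^4)$. The paths with zero or two steps give
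\begin{align*}
\log F(S_k)={}&-\int_r^{r+z\varepsilon}q_k(s)\,ds-\int_{r+z\varepsilon}^{r+\varepsilon}q_1(s)\,ds\\
&+\varepsilon^2\big(k\gamma_k(r)z^2+2\gamma_k(r)z(1-z)+\gamma_1(r)(1-z)^2\big)+O(\varepsilon^3).
\end{align*}
The first order shows that $q_k(r)$ is affine in $k$. This holds for every $r$, so the integrals are exactly affine in $k$. The second order then shows that both $\gamma_k(r)$ and $k\gamma_k(r)$ are affine in $k$. So $\gamma_k(r)$ is constant in $k$.
\end{proof}

\section{Conditionally independent speciation times}\label{SecMix}
We return to rates which do not depend on time. For calculating with the point process, conditional independence is enough, and it holds for many more models.

Let $\gamma\geq0$ and $a\geq2\sqrt\gamma$, and let $\nu$ be a measure on $(0,1)$ with $\int(1-y)\,\nu(dy)<\infty$. Let $\xi$ be the subordinator with
$$\bE[e^{-j\xi_s}]=\exp\Big(-s\int(1-y^j)\,\nu(dy)\Big),\qquad j\geq0.$$
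Define random functions $E$ and $p$ by (\ref{EqnRiccati}), with $A(s)=as+\xi_s$ and constant $\gamma$. The iteration for $E$ preserves the bound $E\leq a/2$, since $\gamma+a^2/4\leq a^2/2$. Therefore
\begin{equation}\label{EqnPbound}
0<p(s)\leq e^{-\xi_s}\leq1 .
\end{equation}
We write $I(s)=\int_0^sp(r)\,dr$.

\begin{thm}\label{ThmMix}
Let $C=\infty$ and fix $t>0$. The following are equivalent.
\begin{enumerate}
\item[(i)] For infinitely many $n$, the speciation times of a tree with $n$ species and age $t$ are conditionally i.i.d.
\item[(ii)] This holds for every $n$.
\item[(iii)] There are $\gamma,a,\nu$ as above and $\theta\in\bR$ such that
\begin{equation}\label{EqnLK}
\gamma_N=\gamma,\qquad q_N=\theta+aN+\int(1-y^{N-1})\,\nu(dy)\qquad(N\geq2),
\end{equation}
and such that for $0\leq\tau\leq t$,
\begin{equation}\label{EqnPsi}
\psi(\tau):=(\theta+a-q_1)\,\bP[N_\tau=1]+\frac{2(\gamma_1-\gamma)}{\lambda_1}\,\bP[N_\tau=2]\ \geq\ 0.
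\end{equation}
\end{enumerate}
In this case, with the random measure $\omega(dr)=e^{\xi_r-\theta r}p(r)\big(\delta_t(dr)+\psi(t-r)\,dr\big)$ on $[0,t]$,
\begin{equation}\label{EqnMix}
F_t(S)=\bE\int\prod_i\big(p(s_i)\mathbf 1_{\{s_i\leq r\}}\big)\,\omega(dr).
\end{equation}
So if $(\xi,r)$ is drawn with probability proportional to $I(r)^{n-1}\omega(dr)\bP(d\xi)$, the speciation times may be drawn independently from the density $p(s)/I(r)$ on $(0,r)$.
\end{thm}

If (\ref{EqnLK}) also holds for $N=1$, then $\psi=0$ and $r=t$. Taking in addition $\nu=0$ and $\theta=0$ gives back the theorem of Gernhard.

\begin{proof}[Proof of (iii) $\Rightarrow$ (ii)]
Apply Lemma \ref{LemBoundary} with $b=\theta+a-q_1$ and $c=\gamma_1-\gamma$. By (\ref{EqnPQ}), its function $\psi$ is the one in (\ref{EqnPsi}). The weights of $\bar F$ satisfy (\ref{EqnLK}) for all $N\geq1$. For a fixed path, $K+M$ is a step function with values at least $1$. By independence of the increments of $\xi$, the exponential factor of the path equals
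$$e^{-\theta t}\,\bE\Big[e^{\xi_t}\exp\Big(-\int_0^t(K+M)\,dA\Big)\Big].$$
Tonelli's theorem and Lemma \ref{LemForest} give $\bar F_t(S)=\bE[e^{\xi_t-\theta t}p(t)\prod_ip(s_i)]$, for every age $t$. Lemma \ref{LemBoundary} now gives (\ref{EqnMix}). So far we have not used the sign of $\psi$. If $\psi\geq0$, then $\omega$ is a positive measure, and (ii) follows from Lemma \ref{LemDens}.
\end{proof}

Clearly (ii) implies (i). The main part, that (i) implies (iii), is proved in the appendix. Finitely many $n$ would not be enough in (i), as case (b) of Theorem \ref{ThmIID} shows.

\begin{rem}
Every measure $\nu$ occurs in a model with extinction. Take $\gamma>0$, $a\geq2\sqrt\gamma$ and $\theta\geq0$, and define $q_N$ by (\ref{EqnLK}) for all $N\geq1$. Choose $\lambda_1\in[\sqrt\gamma,q_1]$ and put
$$\mu_1=q_1-\lambda_1,\qquad\mu_{N+1}=\frac{\gamma}{\lambda_N},\qquad\lambda_{N+1}=\frac{q_{N+1}}{N+1}-\mu_{N+1}.$$
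By induction $\lambda_N\geq\sqrt\gamma$, and the rates are bounded. The speciation times are conditionally i.i.d.\ for all $n$ and $t$. If $\nu\neq0$, then $q_N$ is strictly concave, so they are dependent for all $n\geq3$.
\end{rem}

\begin{rem}
Let $C=\infty$. If one of the two rates is a positive constant, then (i) forces the other to be constant for $N\geq2$. For example, $\lambda_N=\lambda N^{-x}$ with $x>0$ and $\mu_N=\mu>0$ has no conditionally i.i.d.\ representation for large $n$, however small $\mu$ is.
\end{rem}

\section{The time of the $k$-th speciation event}\label{SecTimes}
\subsection{Known age}
Let $\cA^k_{n,t}=x_k$ be the time of the $k$-th speciation event. It is at most $s$ exactly when fewer than $k$ of the points exceed $s$. Under the conditions of Theorem \ref{ThmMix}, this number is binomial given $(\xi,r)$. Hence
$$\bP[\cA^k_{n,t}\leq s]=\sum_{i=0}^{k-1}\binom{n-1}{i}\frac{\bE\int I(s\wedge r)^{n-1-i}\big(I(r)-I(s\wedge r)\big)^i\,\omega(dr)}{\bE\int I(r)^{n-1}\,\omega(dr)}.$$

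\subsection{Unknown age}
Following \citet{AlPo2005}, we now give the age the uniform prior on $(0,\infty)$, and write $\cA_n^k$ for $x_k$.

\begin{cor}
Suppose that $\gamma_N=\gamma>0$ and $q_N=aN+\int(1-y^N)\,\nu_0(dy)$ for all $N\geq1$, where $\nu_0$ is a measure on $(0,1)$. Define $p$ and $I$ as in Section \ref{SecMix}, with $\nu_0$ in place of $\nu$. Then the origin and the $n-1$ speciation times are the order statistic of $n$ conditionally i.i.d.\ variables, and
$$f_{\cA_n^k}(s)=(k+1)\binom n{k+1}\frac{\bE\big[p(s)\,I(s)^{n-k-1}\big(I(\infty)-I(s)\big)^k\big]}{\bE[I(\infty)^n]}.$$
\end{cor}
\begin{proof}
We have $a\geq2\sqrt\gamma$ by (\ref{EqnAMGM}). The exponential factor of a path is now $\bE[\exp(-\int(K+M)\,dA)]$. So $F_t(S)=\bE[p(t)\prod_ip(s_i)]$ by Lemma \ref{LemForest}, and the posterior density of $(t,S)$ is proportional to this. The function $E$ is at most the solution for $\xi=0$. Hence $p\leq p_1$, with $\lambda,\mu$ as in Theorem \ref{ThmIID}, and $I(\infty)\leq1/\lambda$. Weight the law of $\xi$ by $I(\infty)^n$. Given $\xi$, the vector $(t,x_1,\ldots,x_{n-1})$ is then the order statistic of $n$ independent variables with density $p/I(\infty)$, and $x_k$ is the $(k+1)$-st largest.
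\end{proof}
For $\nu_0=0$ this is the formula of \citet[Theorem 4.1]{Gernhard2008}.

\section{Results and outlook}
For diversity-dependent rates, independence of the speciation times is decided for every $n$ and $t$ by Theorem \ref{ThmIID}. Once extinction is possible, the two speciation times of a three-species tree are independent only if all conditioned trees have the law of a constant rate process. Conditional independence for all $n$ is decided for every $t$ by Theorem \ref{ThmMix}.

We do not have a criterion for conditional independence at one fixed $n$. In particular, Theorem \ref{ThmMix} says nothing about models with finite capacity. We have also not treated incomplete sampling, or extinction rates which depend on both diversity and the age of a species.

\appendix
\section{Proofs}
\noindent{\it Proof of Theorem \ref{ThmMix}, (i) $\Rightarrow$ (iii).}
We use the theorem of Stieltjes \citep{Schm2017}: if the matrices $(m_{i+j})$ and $(m_{i+j+1})$ are positive semidefinite, then $(m_i)_{i\geq0}$ is the moment sequence of a finite measure on $[0,\infty)$. If moreover $m_i=O(R^i)$, the measure lives on $[0,R]$. A finite signed measure on $[0,R]$ is determined by its moments.

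\medskip\noindent{\it Step 1: a positive functional.}
Take indeterminates $X_s$ for $s\in[0,t]$, and write $X_S=\prod_iX_{s_i}$. Define a linear functional on polynomials by $\Lambda(X_S)=F_t(S)$. We claim that
\begin{equation}\label{EqnPos}
\Lambda(UB^2)\geq0\qquad\text{for every monomial $U=X_S$ and every polynomial $B$.}
\end{equation}
Factors $X_0$ do not change $\Lambda$. So we may assume that $B$ is homogeneous and that $UB^2$ has degree $n-1$, for one of the $n$ in (i). Let $\eta$ be the corresponding random measure. Substitute $\eta(J_s)/|J_s|$ for $X_s$, where $J_s=[s-\varepsilon,s+\varepsilon]\cap[0,t]$. Then $UB^2$ becomes a nonnegative random variable. By Lemma \ref{LemDens}, the expectation of each monomial is a fixed positive multiple of the average of $F_t$ over a box. Since $F_t$ is continuous, letting $\varepsilon\to0$ gives (\ref{EqnPos}).

\medskip\noindent{\it Step 2: two bounds.}
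With $R=e^{\lambda^*t}$, we claim that
\begin{equation}\label{EqnBounds}
u_m(\tau)\leq(m+1)!\,\tau^m,\qquad\Lambda(X_s^j)\leq3R^{j+1}\quad(j\geq2).
\end{equation}
Let the first birth from each level $i$ be triggered by an exponential clock of rate $i\lambda_i$, which runs while there are $i$ species. These clocks are independent. If $N_\tau=m+1$, the sum of the first $m$ of them is at most $\tau$. This has probability at most $\lambda_1\cdots\lambda_m\tau^m$, which gives the first bound by (\ref{EqnPQ}).

The same probability is at most $e^{z\tau}\prod_{i=1}^mi\lambda_i/(i\lambda_i+z)$ for $z>0$. Put $k=j+1$ and $z=k\lambda^*$. Using $P_k(s)(0,m)\leq H_{k+m}/H_k$, we get
$$\Lambda(X_s^j)=\sum_mP_k(s)(0,m)\,u_m(t-s)\leq R^k\sum_m\frac{k!\,(m+1)!}{(k+m)!}\cdot\frac{\lambda_k\cdots\lambda_{k+m-1}}{\prod_{i=1}^m(\lambda_i+k\lambda^*/i)}.$$
The last fraction is at most $1$. Indeed, pair the factors with a common index; the remaining factors in the denominator have $i<k$ and so exceed $\lambda^*$. For $k\geq3$ the sum is therefore at most $\sum_{m\geq0}6/((m+2)(m+3))=3$.

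\medskip\noindent{\it Step 3: two points close to the present.}
Set
$$\alpha_d=-(q_{d+3}-2q_{d+2}+q_{d+1}),\qquad\beta_d=\gamma_{d+3}-2\gamma_{d+2}+\gamma_{d+1}.$$
To reach $k$ from $k+m$ with $m\geq2$, the chain $Q_k$ has to pass through $k+2$ and $k+1$. So $Q_k(\varepsilon)(k+m,k)\leq q_{k+1}q_{k+2}\varepsilon^2$, and by (\ref{EqnPQ}),
$$e_0^\top P_k(\varepsilon)u=(1-\varepsilon q_k)u_0+\varepsilon\gamma_ku_1+O(\varepsilon^2)\|u\|_k .$$
Let $S$ have $d$ points in $[0,t)$, and let $S+\varepsilon$ be the shifted tuple. Then $\Lambda(X_\varepsilon^iX_{S+\varepsilon})=e_0^\top P_{d+1+i}(\varepsilon)u$, where $u$ is the vector $u^S$ for the age $t-\varepsilon$. Taking the second difference in $i$, we obtain
\begin{equation}\label{EqnPrime}
\Lambda'(X_S):=\lim_{\varepsilon\to0}\frac1\varepsilon\Lambda\big((X_\varepsilon-1)^2X_{S+\varepsilon}\big)=\alpha_du^S_0+\beta_du^S_1 .
\end{equation}
The functional $\Lambda'$ inherits the property (\ref{EqnPos}).

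Fix $s<t$ and $j\geq0$. By (\ref{EqnPos}), the numbers $m_i=\Lambda((X_\varepsilon-1)^2X_{s+\varepsilon}^jX_\varepsilon^i)$ form a moment sequence. They are $O(R^i)$, by the Cauchy--Schwarz inequality for $\Lambda$ and (\ref{EqnBounds}). Hence $m_i\leq R^im_0$. This bound passes to the limit in (\ref{EqnPrime}). So there is a finite measure $\sigma_{s,j}$ on $[0,R]$ with
\begin{equation}\label{EqnSigma}
\int y^i\,\sigma_{s,j}(dy)=\Lambda'(X_0^iX_s^j)=\alpha_{i+j}F_{s,j}+\beta_{i+j}G_{s,j}\qquad(i\geq0),
\end{equation}
where $F_{s,j}$ and $G_{s,j}$ are the coordinates $0$ and $1$ of $P_{j+1}(s)u(t-s)$.

\medskip\noindent{\it Step 4: separating $\alpha$ from $\beta$.}
By Lemma \ref{LemUnique} with $k=1$, the vectors $(F_{s,1},G_{s,1})$, $s<t$, span $\bR^2$. Solving (\ref{EqnSigma}) with $j=1$ for two values of $s$, we find finite signed measures $\alpha,\beta$ on $[0,R]$ with $\alpha_d=\int y^{d-1}d\alpha$ and $\beta_d=\int y^{d-1}d\beta$ for $d\geq1$. Comparing moments,
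\begin{equation}\label{EqnSep}
\sigma_{s,j}=y^{j-1}(F_{s,j}\,\alpha+G_{s,j}\,\beta)\qquad(j\geq1).
\end{equation}
Apply $\Lambda'$ to $X_s^j\big(\phi(X_0)+\chi(X_0)X_s^l\big)^2$, for polynomials $\phi$ and $\chi$. This gives
$$\int\phi^2\,d\sigma_{s,j}+2\int\phi\chi\,d\sigma_{s,j+l}+\int\chi^2\,d\sigma_{s,j+2l}\geq0.$$
The inequality extends to bounded Borel functions, since polynomials are dense in $L^2$ of the sum of the three measures.

First take $j=0$, $l=1$ and multiples of $\mathbf 1_{\{0\}}$. As $\sigma_{s,2}(\{0\})=0$ by (\ref{EqnSep}), we get $\sigma_{s,1}(\{0\})=0$ for all $s$. Hence $\beta(\{0\})=0$. Next let $D\subset(0,R]$ be a Borel set bounded away from $0$. Take $j=l$, and let $\phi$ and $\chi$ be multiples of $y^{(1-l)/2}\mathbf 1_D$ and $y^{(1-3l)/2}\mathbf 1_D$. We obtain
\begin{equation}\label{EqnConvex}
z_{s,2l}^2\leq z_{s,l}\,z_{s,3l},\qquad\text{where } z_{s,j}=F_{s,j}\,\alpha(D)+G_{s,j}\,\beta(D).
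\end{equation}

\medskip\noindent{\it Step 5: growth of the rates.}
Since $\alpha_d=O(R^d)$, the rates $\mu_N$ grow at most exponentially. Put $\rho=u_1(t)/u_0(t)$. By (\ref{EqnSigma}), the measure $\sigma=\sigma_{0,0}/u_0(t)$ has moments $\alpha_d+\rho\beta_d$. These are nonnegative, so $q_N-\rho\gamma_N$ is concave, and hence at most $c_1N$ for some $c_1>0$. Therefore
$$\mu_N\leq c_1+\frac{\rho\lambda^*}{N}\,\mu_{N+1}.$$
On iterating, the remainder tends to $0$, and we get $\mu_N\leq c_1e^{\rho\lambda^*}$. Thus $\gamma^*:=\sup_N\gamma_N$ is finite. The concave sequence $q_N-\rho\gamma_N$ is then bounded below, so its increments decrease to some $a\geq0$. It follows that
\begin{equation}\label{EqnGrowth}
q_N/N\to a,\qquad\sum_{d\geq0}\int y^d\,\sigma(dy)<\infty.
\end{equation}

\medskip\noindent{\it Step 6: $\gamma_N$ is constant.}
In (\ref{EqnConvex}) put $s=1/l$ and let $l\to\infty$. Write $j=\kappa l$ with $\kappa\in\{1,2,3\}$, and $k=j+1$. We first show that paths with an upward step contribute $O(s)$ to $F_{s,j}$ and $G_{s,j}$.

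A path from $0$ or $1$ with $i\geq1$ upward and $h$ downward steps stays at or below $i+1$. It ends at some $m$ with $h+m\leq i+1$. By (\ref{EqnBounds}), all such paths from a given starting point contribute at most
$$\frac{(s\gamma^*)^i}{i!}\cdot\frac{\big(s(i+1)(2k+i)\big)^h}{h!}\,(m+1)!\,t^m\ \leq\ (s\gamma^*)^i\,e^{i+1}\,\frac{\big((4+t)(i+2)\big)^{i+1}}{i!}.$$
Here we used $s(2k+i)\leq4(i+2)$, $(i+1)^h/h!\leq e^{i+1}$ and $(m+1)!\leq(i+2)^m$. Summed over $h\leq i+1$, this is at most $(c_2s)^i$ with $c_2$ independent of $i$ and $l$. The sum over $i\geq1$ is $O(s)$.

The remaining paths stay at $0$, stay at $1$, or make one step from $1$ to $0$ with weight $2k$. By (\ref{EqnGrowth}), both $sq_k$ and $sq_{k+1}$ tend to $a\kappa$. Hence
$$F_{s,j}\to e^{-a\kappa}u_0(t),\qquad G_{s,j}\to e^{-a\kappa}\big(u_1(t)+2\kappa u_0(t)\big).$$
So $z_{s,\kappa l}\to e^{-a\kappa}(c_3+\kappa w)$, where $w=2u_0(t)\beta(D)$ and $c_3$ does not depend on $\kappa$. In the limit, (\ref{EqnConvex}) reads $(c_3+2w)^2\leq(c_3+w)(c_3+3w)$, that is $w^2\leq0$. Thus $\beta(D)=0$ for every such $D$, and with $\beta(\{0\})=0$ we get $\beta=0$. The sequence $\gamma_N$ is therefore affine for $N\geq2$. Being bounded, it equals a constant $\gamma$ there.

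\medskip\noindent{\it Step 7: the form of $q_N$ and the sign of $\psi$.}
We now have $\alpha_d=\int y^d\,d\sigma$ for $d\geq1$. By (\ref{EqnGrowth}), $\sigma$ lives on $[0,1)$ and $\int(1-y)^{-1}d\sigma<\infty$. Let $\nu=(1-y)^{-2}\sigma$ on $(0,1)$. Then $q_N-\int(1-y^{N-1})\,\nu(dy)$ has vanishing second differences for $N\geq2$. Its slope is $a$, because the integral is $o(N)$. This proves (\ref{EqnLK}), and $a\geq2\sqrt\gamma$ follows as in (\ref{EqnAMGM}).

As noted in Section \ref{SecMix}, formula (\ref{EqnMix}) now holds whatever the sign of $\psi$. By (\ref{EqnPbound}), $\omega(dr)\bP(d\xi)$ is a finite signed measure. Fix $0\leq r_1<r_2\leq t$, and let $\Pi$ be its image on $[0,1]^2$ under
$$(\xi,r)\mapsto\big(p(r_1)\mathbf 1_{\{r_1\leq r\}},\ p(r_2)\mathbf 1_{\{r_2\leq r\}}\big).$$
The moments of $\Pi$ are $\Lambda(X_{r_1}^iX_{r_2}^j)$. By (\ref{EqnPos}), $\Pi$ is nonnegative on squares of polynomials, so it is a positive measure by the Weierstrass theorem. In particular,
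$$0\leq\Pi\big((0,1]\times\{0\}\big)=\int_{r_1}^{r_2}\bE\big[e^{\xi_r-\theta r}p(r)\big]\,\psi(t-r)\,dr.$$
The expectation is positive, $\psi$ is continuous, and $r_1,r_2$ are arbitrary. This gives (\ref{EqnPsi}) and completes the proof.
\hfill$\Box$

\end{document}
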